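\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr C}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cV}{\mathscr V}
\newcommand{\one}{\mathbf 1}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\RG}{\mathrm R\Gamma}
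\newcommand{\cotimes}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Nuc}{Nuc}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tor}{Tor}

\title[Smoothness and compact generation of nuclear categories]
{Smoothness and compact generation of nuclear categories in rigid
geometry: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Montagnani proved that the category of nuclear sheaves detects the
smoothness of a rigid analytic variety, and that a smooth proper variety is
algebraizable exactly when this category has a compact generator. We give
short proofs of both theorems. The algebraic space is constructed directly:
two isomorphisms of perfect complexes characterize the graph of a morphism,
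they descend from an affinoid algebra to a finitely generated subalgebra,
and Artin approximation then yields an \'etale atlas. The argument uses no
moduli stacks, Moishezon spaces, GAGA theorem, derived rigid spaces or
six-functor formalism.

\tableofcontents

\section{Introduction}

The derived category of a smooth proper algebraic variety is smooth and has
a compact generator \cite{BvdB03}. For a rigid analytic variety $X$, the
natural substitute for this category is the category $\Nuc(X)$ of nuclear
sheaves of Clausen--Scholze and Andreychev \cite{CS,And21}. Montagnani
\cite{Mon26} showed that the two properties then behave differently. The
first still reflects the smoothness of $X$, whereas the second forces $X$
to be algebraic. The aim of this paper is to prove these two results by
simpler means.

We work over a complete, non-trivially valued non-Archimedean field $k$ of
characteristic $0$, and we put $\cV=\Nuc(k)$.

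\subsection{Categorical smoothness in rigid geometry}
A \emph{$\cV$-linear category} is a $\cV$-module in presentable stable
$\infty$-categories. A $\cV$-linear colimit-preserving functor is an
\emph{internal left adjoint} if its right adjoint is also $\cV$-linear and
colimit-preserving.

\begin{definition}
A $\cV$-linear category $\cC$ is \emph{internally smooth} if it is
dualizable over $\cV$ and $\coev\colon\cV\to\cC^\vee\otimes_\cV\cC$ is an
internal left adjoint.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{Mon26}}]\label{thm:smooth}
Let $X$ be a rigid analytic variety over $k$.
\begin{enumerate}
\item If $\Nuc(X)$ is internally smooth, then $X$ is smooth.
\item If $X$ is smooth, quasi-compact and separated, then $\Nuc(X)$ is
internally smooth.
\end{enumerate}
\end{theorem}

Quasi-compactness and separatedness are standing conventions in
\cite{Mon25}, but are not listed in the statement in \cite{Mon26}. They have
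to be understood there too, since (2) is false without either of them
(Remark~\ref{rmk:hyp}).

\subsection{Atomic generation and algebraization}
An object $P$ of a $\cV$-linear category $\cC$ is \emph{atomic} if the
enriched mapping functor $\hom(P,-)\colon\cC\to\cV$ is $\cV$-linear and
preserves colimits. As in \cite{Mon26}, a set of objects \emph{generates}
$\cC$ if it does so under colimits and the action of $\cV$. We call $X$
\emph{algebraizable} if it is the analytification, in the sense of
\cite{CT09}, of an algebraic space over $k$.

\begin{theorem}[{cf.\ \cite[Theorem 1.8]{Mon26}}]\label{thm:main}
For a smooth proper rigid analytic variety $X$ over $k$, the following are
equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is algebraizable.
\item The structure sheaf $\cO_\Delta$ of the diagonal lies in the thick
subcategory of $\Perf(X\times X)$ generated by the objects $E\boxtimes F$
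with $E,F\in\Perf(X)$.
\item $\Nuc(X)$ is generated by one atomic (equivalently, compact) object.
\item $\Nuc(X)$ is generated by its atomic objects.
\end{enumerate}
\end{theorem}

The hard part is to produce the algebraic space. In \cite{Mon26} this is
reduced to \cite[Theorem 3.1]{Mon25}, the rigid analogue of a theorem of
To\"en and Vaqui\'e \cite{TV08}. The proof of that theorem starts from the
algebraicity of the moduli stack of objects of a smooth proper category
\cite{TV07}. It compares the analytification of the substack of simple
objects with an analytic moduli stack, embeds $X$ in the coarse space, and
concludes by Conrad's algebraization theorem for Moishezon spaces
\cite{Con}. The converse is deduced in \cite{Mon26} from a GAGA theorem for
solid modules, and the categorical arguments take place in a six-functor
formalism on derived rigid spaces. We know of no other proof.

We use none of these results. Let $u\colon\Sp B\to X$ be the disjoint union
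of a finite affinoid covering. Under (b), the graph of $u$ is built from
perfect complexes on $X$ using finitely many elements of $B$. The property of
being a graph is expressed by two isomorphisms, which involve finitely many
more. Hence $u$ factors through $S^\an$ for an affine scheme $S$ of finite
type. The relation $S^\an\times_XS^\an$ is algebraic, because it can be read
off from the tensor product of two copies of the graph. Artin approximation
to first order then replaces $S$ by an \'etale atlas.

The idea of algebraizing $X$ through its family of skyscraper sheaves, and
the passage to finitely generated subalgebras, come from \cite{TV08}.
Recognizing morphisms by means of tensor products is in the spirit of
Tannaka duality \cite{Bha16}, although no duality theorem is needed. What is
new is the use of Lemma~\ref{lem:graph} to obtain maps from schemes \emph{to}
$X$, in place of a map from $X$ to a moduli space. The remaining arguments
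are mostly standard, and are credited where they occur.

\subsection{Linear overview}
Section~\ref{sec:nuc} lists the foundational facts that we assume about
nuclear modules and derives the formal properties of $\Nuc(X)$.
Section~\ref{sec:alg} proves (b)$\Rightarrow$(a) within classical rigid
geometry. Section~\ref{sec:main} completes the proofs of both theorems.

\subsection{Notation}
Points of rigid varieties are classical points. Products are over $k$, and
functors on complexes are derived. We write $p$ for the structure morphism to
$\Sp k$, $\Delta$ for the diagonal, and $\map$ for mapping spectra. A stable
subcategory is \emph{thick} if it is closed under retracts, and
\emph{localizing} if it is closed under colimits. We use \emph{Neeman's
lemma} \cite[Lemma 2.2]{Nee92}: a compact object in the localizing
subcategory generated by a set of compact objects lies in the thick
subcategory which they generate. As in \cite{CT09}, algebraic spaces are
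quasi-separated and locally of finite type over $k$.

\section{Preliminaries on nuclear sheaves}\label{sec:nuc}

This section identifies the coevaluation of $\Nuc(X)$ with $\cO_\Delta$ and
records the form of Kiehl's finiteness theorem that we need.

\subsection{Reminder on nuclear modules}
We take the following facts from the literature.
\begin{enumerate}[label=(N\arabic*)]
\item $\cV$ is a presentable stable full subcategory of the derived category
of solid $k$-vector spaces, closed under colimits and tensor products, with
compact unit $\one$. It contains the Banach spaces, on which $\map(\one,-)$
is the underlying vector space. Exact complexes of Banach spaces are exact as
complexes of solid vector spaces. See \cite[Theorem 8.6]{CS} and
\cite[\S3]{Mik23}.
\item For affinoid algebras $A$ and $B$, the tensor product $A\otimes B$ in
$\cV$ is $A\cotimes_kB$. If $\Sp A'\subset\Sp A$ is an affinoid subdomain and
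$B$ is an $A$-algebra, then $A'\otimes_AB$ is $A'\cotimes_AB$
\cite[\S3]{Mik23}.
\item $\Nuc(\Sp A)=\Mod_A(\cV)$, and pullback is extension of scalars
\cite[Propositions 3.2.6 and 3.2.8]{MP25}. These categories satisfy descent
for admissible coverings \cite[Theorem 5.42]{And21}, which defines $\Nuc(X)$.
\item The compact objects of $\Nuc(\Sp A)$ form the category $\Perf(A)$.
Indeed, compact and dualizable objects agree by rigidity
\cite[Proposition 3.2.6]{MP25}, and the latter are the perfect complexes
\cite[Corollary 5.51.1]{And21}.
\end{enumerate}
Since $\Perf(\Sp A)=\Perf(A)$ \cite[Theorem 1.4]{And21}, the category
$\Perf(X)$ is a full subcategory of $\Nuc(X)$. A coherent sheaf on a smooth
variety is perfect. By (N1), the corresponding nuclear sheaf is given on each
affinoid by the Banach module of sections.

Call $g\colon X'\to X$ \emph{affinoid} if $X$ has an admissible covering by
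affinoids with affinoid preimages. Over these, restriction of scalars
commutes with passage to subdomains by (N2), so it computes the right adjoint
$g_*$ of $g^*$. Consequently,
\begin{equation}\label{eq:aff}
\text{for affinoid $g$, the functor $g_*$ preserves colimits and is
$\Nuc(X)$-linear.}
\end{equation}

\subsection{The K\"unneth formula and duality}
The assertions below also appear in \cite{Mon26}. We prove them by the usual
calculus of integral kernels, as in \cite{BFN10}.

\begin{proposition}\label{prop:kernels}
Suppose that $X$ has a finite admissible affinoid covering all of whose
intersections are affinoid. (This holds if $X$ is quasi-compact and
separated.)
\begin{enumerate}
\item The functor $p_*\colon\Nuc(X)\to\cV$ is $\cV$-linear and preserves
colimits. Perfect, atomic and compact objects of $\Nuc(X)$ coincide.
\item The external product gives
$\Nuc(X)\otimes_\cV\Nuc(X)\simeq\Nuc(X\times X)$.
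\item $\Nuc(X)$ is self-dual with $\coev(\one)=\cO_\Delta:=\Delta_*\cO_X$. It
is internally smooth if and only if $\cO_\Delta$ is perfect.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j_I\colon U_I\to X$ be the intersections of the covering, indexed by the
non-empty sets $I$ of indices. The maps $j_I$ and $\Delta$ are affinoid, and
$X\times X$ satisfies the same hypothesis as $X$.

(1) By descent, $p_*M$ is the finite limit $\lim_IM(U_I)$, which gives the
first claim. If $P$ is perfect, then $\hom(P,-)=p_*(P^\vee\otimes-)$, so $P$
is atomic. Atomic objects are compact because $\one$ is. Finally, $j_I^*$
preserves compact objects by \eqref{eq:aff}, so compact objects are perfect
by (N4).

(2) Put $e_I=j_{I*}\cO$. Then $e_I\otimes e_J=e_{I\cup J}$ and
$\lim_Ie_I=\cO_X$, and $j_{I*}$ identifies $\Nuc(U_I)$ with the modules over
the idempotent algebra $e_I$. For any $\Nuc(X)$-module category $\cN$, the
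functor $\cN\to\lim_I\Mod_{e_I}(\cN)$ is therefore an equivalence. Its
inverse is $(N_I)\mapsto\lim_IN_I$, because
\[
\lim_I(e_I\otimes N)=N,\qquad
e_J\otimes\lim_IN_I=\lim_I(e_I\otimes N_J)=N_J.
\]
In particular, $\Nuc(X)\otimes_\cV\cM=\lim_I(\Nuc(U_I)\otimes_\cV\cM)$ for
every $\cV$-linear $\cM$. Applying this in both variables and using (N2) and
(N3), we find
\[
\Nuc(X)\otimes_\cV\Nuc(X)=\lim_{I,J}\Mod_{\cO(U_I)\otimes\cO(U_J)}(\cV)
=\lim_{I,J}\Nuc(U_I\times U_J)=\Nuc(X\times X).
\]

(3) The functors $\coev=\Delta_*p^*$ and $\ev=p_*\Delta^*$ are $\cV$-linear
and preserve colimits. Under (2) we have $\pr_2^*=p^*\otimes\id$, hence
$\pr_{2*}=p_*\otimes\id$ by (1). For $K\in\Nuc(X\times X)$ and $M\in\Nuc(X)$
put
\[
\Phi_K(M)=(\ev\otimes\id)(M\boxtimes K)=\pr_{2*}(\pr_1^*M\otimes K).
\]
Using \eqref{eq:aff} for $\Delta$, we obtain $\cV$-linear identifications
\begin{equation}\label{eq:Phi}
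\Phi_{\cO_\Delta}(M)=\pr_{2*}\Delta_*M=M,\qquad
\Phi_{E\boxtimes F}(M)=p_*(M\otimes E)\otimes F.
\end{equation}
The first is one of the two triangle identities, and the other follows by
symmetry. The right adjoint of $\coev$ is $\hom(\cO_\Delta,-)$, so the last
claim follows from (1) for $X\times X$.
\end{proof}

\subsection{Cohomology of proper varieties}

\begin{lemma}\label{lem:kiehl}
Let $Z$ be smooth and proper, and let $E\in\Perf(Z)$.
\begin{enumerate}
\item The object $p_*E$ lies in the thick subcategory of $\cV$ generated by
$\one$.
\item The complex $\RG(Z,E)$ is perfect over $k$. For every affinoid algebra
$B$, the map $\RG(Z,E)\otimes_kB\to\RG(Z\times\Sp B,E\boxtimes\cO)$ is an
isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By truncation we may assume that $E$ is a coherent sheaf. Its \v Cech complex
$C^\bullet$ for a finite affinoid covering is a bounded complex of Banach
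spaces of countable type. The cohomology is finite-dimensional \cite{Kie67},
so the differentials have closed image by the open mapping theorem. Closed
subspaces of Banach spaces of countable type are complemented
\cite[Proposition 10.5]{Sch02}. Thus $C^\bullet$ is continuously homotopy
equivalent to its cohomology. Both claims follow, since $C^\bullet$ computes
$p_*E$ and $C^\bullet\cotimes_kB$ computes
$\RG(Z\times\Sp B,E\boxtimes\cO)$.
\end{proof}

\section{Algebraization from the diagonal}\label{sec:alg}

In this section $X$ is smooth and proper, and we prove the following
implication.

\begin{theorem}\label{thm:alg}
If $X$ satisfies condition \textup{(b)} of Theorem~\ref{thm:main}, then $X$
is algebraizable.
\end{theorem}

Condition (b) passes to connected components, so we assume that $X$ has pure
dimension $n$. We fix a finite admissible affinoid covering of $X$ and write
$u\colon U=\Sp B\to X$ for its disjoint union.

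A scheme of finite type over $k$ and its analytification have the same
closed points and the same completed local rings. Hence \'etaleness,
unramifiedness and inclusions of closed subschemes can be tested after
analytification. For the same reason, analytification of coherent sheaves is
exact and commutes with annihilators.

\subsection{Recognizing graphs}
Let $T$ be a rigid variety. Denote by $\pi\colon X\times T\to T$ and
$q_1,q_2\colon X\times X\times T\to X\times T$ the projections. The diagonal
is a section of the smooth map $\pr_2\colon X\times X\to X$, so it is locally
cut out by a sequence that stays regular after any base change. For a
morphism $f\colon T\to X$ with graph $\Gamma_f\subset X\times T$, we
therefore have
\begin{equation}\label{eq:graph}
\cO_{\Gamma_f}=(\id\times f)^*\cO_\Delta.
\end{equation}

\begin{lemma}\label{lem:graph}
An object $P\in\Perf(X\times T)$ is isomorphic to $\cO_{\Gamma_f}$ for some
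$f\colon T\to X$ if and only if there are isomorphisms
\begin{equation}\label{eq:G}
\pi_*P\simeq\cO_T,\qquad
q_1^*P\otimes q_2^*P\simeq q_1^*P\otimes(\cO_\Delta\boxtimes\cO_T).
\end{equation}
\end{lemma}

No compatibility between the two isomorphisms is required.

\begin{proof}
Let $P=\cO_{\Gamma_f}$. The first isomorphism is clear. We have
$q_1^*P=\gamma_*\cO$ for the closed immersion $\gamma(x,t)=(f(t),x,t)$. Both
$q_2^*P$ and $\cO_\Delta\boxtimes\cO_T$ pull back to $P$ along $\gamma$, by
\eqref{eq:graph}. So both sides of the second isomorphism are $\gamma_*P$.

Conversely, assume \eqref{eq:G}. Let $\Sigma\subset X\times T$ be the closed
subspace defined by the annihilator of $\bigoplus_iH^i(P)$. Suppose that
$z_1,z_2\in\Sigma$ have the same image in $T$, and choose
$z\in X\times X\times T$ with $q_i(z)=z_i$. The fibre of
$q_1^*P\otimes q_2^*P$ at $z$ is a tensor product of two non-zero complexes
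over a field, so it is non-zero. By the second isomorphism
$z\in\Delta\times T$, and hence $z_1=z_2$.

Thus $\Sigma\to T$ is proper and injective, and so it is finite
\cite[\S9.6.3]{BGR84}. It follows that $\pi_*$ is exact and faithful on
coherent $\cO_\Sigma$-modules, and that $H^i(\pi_*P)=\pi_*H^i(P)$. By the
first isomorphism, $P$ is then a sheaf in degree $0$. It is a faithful
$\cO_\Sigma$-module, so we get an injection of $\cO_T$-algebras
\[
\pi_*\cO_\Sigma\hookrightarrow\mathscr End_{\cO_T}(\pi_*P)=\cO_T,
\]
which must be an isomorphism. Therefore $\Sigma\to T$ is an isomorphism,
$\Sigma$ is a graph, and $P\simeq\cO_\Sigma$.
\end{proof}

\subsection{Spreading out}
Let $Z$ be smooth and proper, and let $R$ be a commutative $k$-algebra, with
no topology. Put
\[
\Perf(Z)_R=\Perf(Z)\otimes_{\Perf(k)}\Perf(R).
\]
This is the idempotent complete stable category generated by objects $E_R$,
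for $E\in\Perf(Z)$, with $\map(E_R,F_R)=\map(E,F)\otimes_kR$. Tensor products
and pullbacks in $Z$ extend $R$-linearly to these categories. So does
$\RG(Z,-)$, whose extension we denote by
$\pi_*\colon\Perf(Z)_R\to\Perf(R)$.

A rigid variety $T$ with a $k$-algebra map $R\to\cO(T)$ gives a functor
\[
\Perf(Z)_R\to\Perf(Z\times T),\qquad P\mapsto P_T,
\]
sending $E_R$ to $E\boxtimes\cO_T$. It is compatible with tensor products and
with pullbacks in $Z$ and $T$. We need three further properties.
\begin{enumerate}[label=(\roman*)]
\item \emph{The base change map $(\pi_*P)_T\to\pi_*(P_T)$ is an isomorphism.}
It suffices to check this for $P=E_R$, where it is Lemma~\ref{lem:kiehl}(2).
\item \emph{The functor $\Perf(Z)_B\to\Perf(Z\times U)$ is fully faithful,
and so has thick image.} On the generators $E_B$ and $F_B$, this is
Lemma~\ref{lem:kiehl}(2) for $E^\vee\otimes F$.
\item \emph{Objects and isomorphisms of $\Perf(Z)_B$ descend to
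$\Perf(Z)_R$ for all large enough finitely generated subalgebras
$R\subset B$.} Indeed, mapping spectra commute with the filtered colimit
$B=\varinjlim R$, as one checks on generators. So morphisms descend, as do
equalities between their homotopy classes. The objects which descend are
therefore closed under cones and under splitting of idempotents, and they
include the $E_B$.
\end{enumerate}

\begin{proposition}\label{prop:spread}
Assume \textup{(b)}. There are an affine $k$-scheme $S$ of finite type, a
factorization
\[
U\xrightarrow{\ \sigma\ }S^\an\xrightarrow{\ f\ }X
\]
of $u$, and a closed subscheme $D\subset S\times S$ such that
$D^\an=S^\an\times_XS^\an$.
\end{proposition}

\begin{proof}
By (b) and \eqref{eq:graph}, $\cO_{\Gamma_u}$ lies in the thick subcategory
generated by the objects $E\boxtimes u^*F$. These come from $\Perf(X)_B$,
since $u^*F\in\Perf(B)$. By (ii), $\cO_{\Gamma_u}\simeq P_U$ for some
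$P\in\Perf(X)_B$. Lemma~\ref{lem:graph}, together with (i) and (ii), gives
isomorphisms
\[
\pi_*P\simeq B\ \text{ in }\Perf(B),\qquad
\pr_1^*P\otimes\pr_2^*P\simeq\pr_1^*P\otimes(\cO_\Delta)_B
\ \text{ in }\Perf(X\times X)_B.
\]
By (iii), $P$ and these two isomorphisms descend to a finitely generated
subalgebra $R\subset B$. We keep the name $P$ for the descended object. Put
$S=\Spec R$, and let $\sigma$ be induced by $R\subset B$. By (i), $P_{S^\an}$
satisfies \eqref{eq:G}. It is therefore $\cO_{\Gamma_f}$ for some
$f\colon S^\an\to X$. Pulling back along $\sigma$ gives
$\cO_{\Gamma_{f\sigma}}\simeq\cO_{\Gamma_u}$, so $f\sigma=u$.

Let $P_1,P_2\in\Perf(X)_{R\otimes_kR}$ be the two base changes of $P$, and put
\[
Q=\pi_*(P_1\otimes P_2)\in\Perf(S\times S).
\]
By (i) and \eqref{eq:graph},
\[
Q^\an=\pi_*\bigl(\cO_{\Gamma_{f\pr_1}}\otimes\cO_{\Gamma_{f\pr_2}}\bigr)
=(f\times f)^*\cO_\Delta.
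\]
Hence $H^0(Q)^\an$ is the structure sheaf of $S^\an\times_XS^\an$, and the
annihilator of $H^0(Q)$ defines the required $D$.
\end{proof}

\subsection{Construction of the atlas}
We use Artin approximation \cite[Theorem 1.10]{Art69} in the following form.
Let $\kappa/k$ be a finite extension, let $S$ be an affine $k$-scheme of
finite type, and let $\Spec\kappa[[t_1,\dots,t_n]]\to S$ be a $k$-morphism.
Then there are an affine \'etale neighbourhood $(W,w)$ of the origin of
$\mathbb A^n_\kappa$, with residue field $\kappa$, and a $k$-morphism
$W\to S$ which agrees with the given one modulo $(t_1,\dots,t_n)^2$.

We also recall the conventions of \cite{CT09}. An \emph{\'etale covering} of
a rigid variety is an \'etale surjection which, locally for the Tate
topology, has a section after a quasi-compact surjective \'etale base change.
An \'etale surjection of schemes of finite type analytifies to such a
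covering \cite[Example 2.1.2]{CT09}. If $W_1\rightrightarrows W$ is an
\'etale equivalence relation of schemes, then $X=(W/W_1)^\an$ means that
there is an \'etale covering $W^\an\to X$ with
$W^\an\times_XW^\an=W_1^\an$ \cite[Example 2.1.5 and Definition 2.2.2]{CT09}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take $S$, $\sigma$, $f$ and $D$ from Proposition~\ref{prop:spread}. Every
$S$-scheme $W$ of finite type has a map $f_W\colon W^\an\to S^\an\to X$. For
two such schemes, write $W\times_XW'$ for the preimage of $D$ in
$W\times W'$. This is a scheme whose analytification is
$W^\an\times_XW'^{\,\an}$. In particular $W\times_XW$ is an equivalence
relation on $W$, since this amounts to three inclusions of closed subschemes.
Call $W$ a \emph{chart} if $f_W$ is \'etale.

\emph{Step 1: every point $x\in X$ is in the image of a chart.}
Let $\kappa$ be the residue field of $x$. As $X$ is smooth and $k$ has
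characteristic $0$, there is an isomorphism of $k$-algebras
$\widehat\cO_{X,x}\simeq\kappa[[t_1,\dots,t_n]]$. After lifting $x$ to $U$,
the map $\sigma$ gives a morphism $\Spec\widehat\cO_{X,x}\to S$. Approximate
it by $(W,w)\to S$ as above. Since $f\sigma=u$, the map $f_W$ takes the first
infinitesimal neighbourhood of $w$ isomorphically onto that of $x$. So $f_W$
is unramified at $w$.

The projection $W\times_XW\to W$ analytifies to the base change of $f_W$
along itself. Thus $f_W$ is unramified at a point $w'$ exactly when this
morphism of schemes is unramified at the diagonal point $(w',w')$. This is a
Zariski open condition on $w'$, so after shrinking $W$ we may assume that
$f_W$ is unramified everywhere. It is then \'etale, because $W^\an$ and $X$
are both smooth of dimension $n$.

\emph{Step 2: finitely many charts cover $X$.}
For a chart $W$, the morphism of schemes $W\times_XS\to S$ is \'etale, so its
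image is open. By Step~1 these images contain all closed points of $S$, so
finitely many of them cover $S$. Let $W$ now be the disjoint union of the
corresponding charts. Then $W^\an\times_XS^\an\to S^\an$ is an \'etale
covering, and so is its pullback $W^\an\times_XU\to U$ along $\sigma$. As $u$
is an admissible covering, $f_W$ is an \'etale covering of $X$.

The equivalence relation $W\times_XW\rightrightarrows W$ is \'etale. Its
quotient $Y$ is therefore an algebraic space, and $X=Y^\an$ by definition.
\end{proof}

\section{Smoothness and compact generation}\label{sec:main}

We now prove the two theorems of the introduction.

\subsection{Categorical and geometric smoothness}
The next lemma is a form of the fact that a pseudo-perfect module over a
smooth algebra is perfect \cite{TV07}. As in \cite{Mon26}, regularity will
then come from Serre's criterion.

\begin{lemma}\label{lem:limits}
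If $\cC$ is internally smooth, then every internal left adjoint
$\varphi\colon\cC\to\cV$ preserves limits.
\end{lemma}

\begin{proof}
The transpose $\varphi^\vee=(\id\otimes\varphi)\circ\coev\colon\cV\to\cC^\vee$
is a composite of internal left adjoints. So it has a $\cV$-linear
colimit-preserving right adjoint $\psi$. Applying
$\Fun^{\mathrm L}_\cV(-,\cV)$ to the adjunction $\varphi^\vee\dashv\psi$
gives $\psi^\vee\dashv\varphi$. Thus $\varphi$ is a right adjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
(1) Let $i\colon\Sp\kappa\to X$ be the inclusion of a point, given by a
maximal ideal $\mathfrak m$ in an affinoid open $\Sp A$. Let $\varphi$ be the
composite of $i^*$ with the forgetful functor $\Mod_\kappa(\cV)\to\cV$. Both
are internal left adjoints, the first by \eqref{eq:aff} and the second
because $\kappa/k$ is finite. By Lemma~\ref{lem:limits} and (N1), the functor
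\[
H=\pi_0\map(\one,\varphi\,i_*(-))
\]
from $\Mod_\kappa(\cV)$ to abelian groups preserves both sums and products.
Resolving $\kappa$ by finite free $A$-modules shows that
$H(\kappa[-m])=\Tor^A_m(\kappa,\kappa)$.

The objects $\kappa[-m]$, for $m\ge0$, lie in distinct degrees. Their sum is
therefore also their product in solid modules, and hence in the full
subcategory $\Mod_\kappa(\cV)$. Applying $H$, we see that the canonical map
\[
\bigoplus_{m\geq0}\Tor^A_m(\kappa,\kappa)\longrightarrow
\prod_{m\geq0}\Tor^A_m(\kappa,\kappa)
\]
is bijective. So only finitely many of these groups are non-zero, and
$A_{\mathfrak m}$ is regular by Serre's criterion. In characteristic $0$,
regularity at every point means that $X$ is smooth.

(2) Since $X$ is separated, $\cO_\Delta$ is a coherent sheaf on the smooth
variety $X\times X$. It is therefore perfect, and
Proposition~\ref{prop:kernels}(3) applies.
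\end{proof}

\begin{remark}\label{rmk:hyp}
Both extra hypotheses in (2) are needed. If $X$ is an infinite disjoint union
of points, the identity functor of $\Nuc(X)$ is an infinite sum of non-zero
projectors, so $\coev(\one)$ is not compact. If $X$ consists of two closed
unit discs glued by the identity along $|t|=1$, then
Proposition~\ref{prop:kernels} applies. On the product of the two discs,
$\cO_\Delta$ is the $k\langle s,t\rangle$-module $k\langle t,t^{-1}\rangle$,
with $s$ acting as $t$. This module is not finitely generated, so
$\cO_\Delta$ is not perfect. In both examples $X$ is smooth and $\Nuc(X)$ is
not internally smooth.
\end{remark}

\subsection{Compact generation}
Below, (a)$\Rightarrow$(b) follows \cite[\S3.4]{BvdB03}, and
(b)$\Rightarrow$(c) is Beilinson's argument \cite{Bei78}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:kernels}(1), atomic, compact and perfect objects
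agree on $X$ and on $X\times X$. The implication (b)$\Rightarrow$(a) is
Theorem~\ref{thm:alg}, and (c)$\Rightarrow$(d) is trivial.

(a)$\Rightarrow$(b). Let $X=Y^\an$, and let $W\to Y$ be an \'etale atlas. The
space $Y$ is separated \cite[Theorem 2.2.3]{CT09}. It is smooth because
$W^\an$ is \'etale over $X$. As $X$ is quasi-compact and $W^\an\to X$ is an
\'etale covering, finitely many affine opens of $W$ suffice to cover $X$, and
hence $Y$. So $Y$ is quasi-compact. Therefore $\QCoh(Y)$ has a perfect
generator $G$, and perfect complexes on $Y\times Y$ are compact
\cite[Tags 09IY and 09M8]{Stacks}.

We claim that $G\boxtimes G$ generates $\QCoh(Y\times Y)$. Suppose that
$\map(G\boxtimes G,K)=0$. Then $\pr_{2*}(\pr_1^*G^\vee\otimes K)=0$. Taking
sections over an affine open $W'\subset W$ and using again that $G$
generates, we see that the pushforward of $K|_{Y\times W'}$ to $Y$ vanishes.
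Since $Y\times W'\to Y$ is affine, $K|_{Y\times W'}=0$. Thus $K=0$, as
claimed.

The structure sheaf of the diagonal of $Y$ is perfect. By Neeman's lemma it
lies in the thick subcategory generated by $G\boxtimes G$. Analytification of
perfect complexes is exact and respects external products and the diagonal,
so (b) follows.

(b)$\Rightarrow$(c). The object $\cO_\Delta$ lies in the thick subcategory
generated by finitely many $E_i\boxtimes F_i$. By \eqref{eq:Phi}, every
$M\in\Nuc(X)$ then lies in the thick subcategory generated by the objects
$p_*(M\otimes E_i)\otimes F_i$. So the perfect complex $\bigoplus_iF_i$
generates $\Nuc(X)$.

(d)$\Rightarrow$(b). Let $P$ range over the objects $E\boxtimes F$ with $E$
and $F$ perfect. By (d) and Proposition~\ref{prop:kernels}(2), these generate
$\Nuc(X\times X)$ under colimits and the action of $\cV$. We must show that
the action is not needed to reach $\cO_\Delta$. Let $\cL$ be the localizing
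subcategory generated by the $P$. The right adjoint to its inclusion gives a
cofibre sequence
\[
K\to\cO_\Delta\to Q,\qquad K\in\cL,\qquad \map(P,Q)=0\ \text{ for all }P.
\]
Let $\cV_0\subset\cV$ be the localizing subcategory generated by $\one$. The
functor $\hom(P,-)$ preserves colimits, and by Lemma~\ref{lem:kiehl}(1) it
sends perfect complexes into $\cV_0$. It therefore sends $K$, $\cO_\Delta$
and $Q$ into $\cV_0$. Now $\map(\one,\hom(P,Q))=\map(P,Q)=0$, and
$\map(\one,-)$ detects zero objects of $\cV_0$. So $\hom(P,Q)=0$ for all $P$,
and $Q=0$ because the $P$ generate. Thus the compact object $\cO_\Delta$ lies
in $\cL$, and Neeman's lemma gives (b).
\end{proof}

Together, the two theorems recover Montagnani's counterexample to the
conjecture of Ramzi recorded as \cite[Conjecture 1.7]{Mon26}.

\begin{corollary}
Let $X$ be smooth, proper and not algebraizable, for instance a
non-Archimedean Hopf surface \cite{Vos91}. Then $\Nuc(X)$ is internally
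smooth over $\Nuc(k)$ and is not generated by atomic objects.\qed
\end{corollary}

\begin{thebibliography}{BvdB03}

\bibitem[And21]{And21} G.~Andreychev, \emph{Pseudocoherent and perfect
complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591.

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraic approximation of structures
over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[Bei78]{Bei78} A.~Beilinson, \emph{Coherent sheaves on $\mathbb P^n$
and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978),
214--216.

\bibitem[BFN10]{BFN10} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral
transforms and Drinfeld centers in derived algebraic geometry}, J. Amer.
Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[Bha16]{Bha16} B.~Bhatt, \emph{Algebraization and Tannaka duality},
Camb. J. Math. \textbf{4} (2016), 403--461.

\bibitem[BvdB03]{BvdB03} A.~Bondal and M.~Van den Bergh, \emph{Generators and
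representability of functors in commutative and noncommutative geometry},
Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[BGR84]{BGR84} S.~Bosch, U.~G\"untzer and R.~Remmert,
\emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[CS]{CS} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and
complex geometry}, arXiv:2605.11731.

\bibitem[Con]{Con} B.~Conrad, \emph{Moishezon spaces in rigid geometry},
preprint.

\bibitem[CT09]{CT09} B.~Conrad and M.~Temkin, \emph{Non-Archimedean
analytification of algebraic spaces}, J. Algebraic Geom. \textbf{18} (2009),
731--788. Numbering as in arXiv:0706.3441.

\bibitem[Kie67]{Kie67} R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche
Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math.
\textbf{2} (1967), 191--214.

\bibitem[Mik23]{Mik23} Y.~Mikami, \emph{Fppf-descent for condensed animated
rings}, arXiv:2311.13408. (Section~3 is Section~2 in earlier versions.)

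\bibitem[Mon25]{Mon25} M.~Montagnani, \emph{An algebraicity criterion for
rigid analytic varieties and formal schemes via perfect complexes},
arXiv:2501.13911.

\bibitem[Mon26]{Mon26} M.~Montagnani, \emph{Smooth categories in a 6 functor
formalism and compact generation for nuclear categories in analytic
geometry}, arXiv:2605.21024.

\bibitem[MP25]{MP25} M.~Montagnani and E.~Pavia, \emph{An axiomatic approach
to analytic $1$-affineness}, arXiv:2509.04341.

\bibitem[Nee92]{Nee92} A.~Neeman, \emph{The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{25} (1992), 547--566.

\bibitem[Sch02]{Sch02} P.~Schneider, \emph{Nonarchimedean functional
analysis}, Springer, 2002.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks
Project}, \url{https://stacks.math.columbia.edu}.

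\bibitem[TV07]{TV07} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in
dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{40} (2007), 387--444.

\bibitem[TV08]{TV08} B.~To\"en and M.~Vaqui\'e, \emph{Alg\'ebrisation des
vari\'et\'es analytiques complexes et cat\'egories d\'eriv\'ees}, Math. Ann.
\textbf{342} (2008), 789--831.

\bibitem[Vos91]{Vos91} H.~Voskuil, \emph{Non-Archimedean Hopf surfaces},
S\'em. Th\'eor. Nombres Bordeaux \textbf{3} (1991), 405--466.

\end{thebibliography}

\end{document}
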